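\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Hp}{\mathcal{H}_p}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

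\begin{document}

\title[Injection-suction control: a short proof]{A short proof of the optimality condition for injection-suction control of Navier-Stokes flows with slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemetov and Cipriano studied the tracking of a plane viscous flow by boundary controls under the Navier slip condition. We give a short proof of their two main results: the existence of an optimal control and the first order optimality condition. One linear energy estimate yields the state, its derivative and the adjoint state. The regularity of the adjoint state follows from a Dirichlet problem for its vorticity and a Neumann series. The original statements need some corrections. In particular, the asserted $H^2$ regularity can fail under the original hypotheses, and on $C^{2,1}$ domains we determine exactly when it holds.
\end{abstract}

\maketitle

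\section{Introduction}

This article concerns the boundary control of an incompressible fluid in a bounded domain $\Omega\subset\mathbb{R}^2$. Its velocity $\by$ and pressure $P$ obey
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
\partial_t\by+(\by\cdot\nabla)\by+\nabla P=\Delta\by,\qquad \dv\by=0 & \text{in }\Omega_T=(0,T)\times\Omega,\\[1mm]
\by\cdot\bn=a,\qquad [2D(\by)\bn+\alpha\by]\cdot\btau=b & \text{on }\Gamma_T=(0,T)\times\Gamma,\\[1mm]
\by(0)=\by_0 & \text{in }\Omega.
\end{array}\right.
\end{equation}
The boundary $\Gamma$ is of class $C^2$, with outer normal $\bn$ and tangent $\btau=(-n_2,n_1)$. We write $D(\by)$ for the symmetric part of $\nabla\by$ and $\alpha$ for the friction coefficient. The controls are the normal velocity $a$, which has zero total flux, and the tangential datum $b$. They are to be chosen so that $\by$ stays close to a prescribed field.

For Dirichlet controls this tracking problem was treated by Gunzburger and Manservisi \cite{GM}. For the system \eqref{NS}, Chemetov and Cipriano \cite{CC} obtained the existence of an optimal control and a first order necessary condition. Their argument has three Galerkin constructions, for the state, the linearized state and the adjoint state. Further estimates give Lipschitz continuity, G\^ateaux differentiability and $H^2$ regularity of the adjoint state, and each of these six steps has its own Gronwall argument. The stochastic sequel \cite{CC2} follows a similar sequence of steps. We know of no shorter treatment.

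Our proof uses Gronwall's argument once. It rests on three observations.
\begin{enumerate}
\item On the space $L_2(0,T;H^1(\Omega))\cap L_4(\Omega_T)$ the convective form is bounded by H\"older's inequality alone. Hence one linear result covers both the linearized equation and its transpose.
\item The state equation is a quadratic equation whose derivative is always invertible. The data for which it is solvable therefore form an open set. This set is also closed, by the compactness argument that is needed anyway to find an optimal control. So existence and differentiability of the state come together.
\item In the adjoint equation, the state is a bounded field plus a field that is small in $L_4(\Omega_T)$. A Neumann series then reduces the regularity question to a Stokes problem.
\end{enumerate}

The theorems of \cite{CC} cannot be proved exactly as printed. The admissible set must be closed, the variational inequality needs a correction of its signs and of its range, and the $H^2$ regularity of the adjoint state is false for general $\alpha$ and $\Gamma$. We prove the corrected inequality under the original hypotheses, and the $H^2$ regularity under additional ones, neither of which can be omitted. Remark \ref{corr} lists the changes. All our comments and numbered references concern the arXiv version of \cite{CC}.

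The tools are classical. The harmonic lifting of $a$ is taken from \cite{CC}, and its orthogonality to the tangential solenoidal fields is used as by Raymond \cite{Ray}. The implicit function theorem is a standard route to differentiability of the state, see Casas and Kunisch \cite{CK}, and adjoint states with time derivative of integrability $4/3$ appear in Hinze and Kunisch \cite{HK}. Splitting a critical coefficient into a bounded and a small part is a device familiar from Brezis and Kato \cite{BK}. The vorticity form of the slip condition is used in \cite{CMR}. Our Lemmas \ref{steady} and \ref{unsteady} are elementary two-dimensional counterparts of results of Monniaux and Ouhabaz \cite{MO}, and the treatment of symmetric time-dependent forms goes back to Lions \cite{Lions}. Breit and Schwarzacher \cite{BS} showed, for steady flows, that slip requires one more derivative of the boundary than adherence does. Our counterexample is in the same spirit.

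The article is organized as follows. Section \ref{s2} collects notation and textbook facts, and Section \ref{s3} states the results. The linear estimate is proved in Section \ref{s4} and applied to the state equation in Section \ref{s5}. Sections \ref{s6} and \ref{s7} treat the adjoint equation and the duality relation. Section \ref{s8} completes the proofs.

\section{General setting}\label{s2}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L_2(\Omega)$, and $\|\cdot\|_r$ for the norm of $L_r(\Omega)$. Let
\[
H=\{\bv\in L_2(\Omega):\ \dv\bv=0,\ \bv\cdot\bn=0\text{ on }\Gamma\},\qquad V=H\cap H^1(\Omega),
\]
where $V$ carries the norm of $H^1(\Omega)$. Let $\mathbb{P}$ be the orthogonal projection of $L_2(\Omega)$ onto $H$. The Korn, Ladyzhenskaya and trace inequalities read
\begin{equation}\label{ineq}
\|\bv\|_{H^1}^2\le C\big(\|D(\bv)\|^2+\|\bv\|^2\big),\qquad
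\|\bv\|_4^2+\|\bv\|_{L_2(\Gamma)}^2\le C\|\bv\|\,\|\bv\|_{H^1}.
\end{equation}
We shall work in the spaces
\begin{gather*}
Y=L_2(0,T;H^1(\Omega))\cap L_4(\Omega_T),\qquad E=L_2(0,T;V)\cap L_4(\Omega_T),\\
W=\{\bu\in E:\ \partial_t\bu\in E'\},
\end{gather*}
with their natural norms. Here $E'=L_2(0,T;V')+L_{4/3}(\Omega_T)$, and its elements are regarded as functions with values in $V'$. The space $E$ is reflexive, so $L_2(0,T;V')$ is dense in $E'$. By \eqref{ineq}, $L_\infty(0,T;L_2(\Omega))\cap L_2(0,T;H^1(\Omega))$ embeds in $Y$.

The next two lemmas are standard. For the first, see \cite[Chapter II, \S1]{CV} and \cite[Corollary 4]{Simon}. For the second, see \cite[Theorems 9.15 and 9.19]{GT} and \cite[Chapter I, \S\S2--3]{GR}.

\begin{lemma}\label{W}
The space $W$ embeds continuously in $C([0,T];H)$ and compactly in $L_2(\Omega_T)$. For $\bu,\bv\in W$ the function $(\bu(t),\bv(t))$ is absolutely continuous, with derivative $\langle\partial_t\bu,\bv\rangle+\langle\partial_t\bv,\bu\rangle$.
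\end{lemma}

\begin{lemma}\label{ell}
{\rm(a)} For $1<r<\infty$ the Laplacian with zero Dirichlet data is an isomorphism from $W^2_r(\Omega)$ to $L_r(\Omega)$. If $\Gamma\in C^{2,1}$, it is also one from $H^3(\Omega)$ to $H^1(\Omega)$.

{\rm(b)} An element of $H^{-1}(\Omega)$ that vanishes on $V\cap H_0^1(\Omega)$ is the gradient of a unique $\pi\in L_2(\Omega)$ of zero mean, which depends on it continuously.

{\rm(c)} Every tangential field in $H^{1/2}(\Gamma)$ is the trace of a field in $V$. Every $\bv\in V$ equals $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ for some $\psi\in H^2(\Omega)$ that is constant on each component of $\Gamma$.
\end{lemma}

In (c) we have $\Delta\psi=\curl\bv=\partial_1v_2-\partial_2v_1$. Subtract from $\psi$ a smooth function with the same constant boundary values and apply (a). This gives, for $\bv\in V$,
\begin{equation}\label{divcurl}
\begin{aligned}
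\|\nabla\bv\|_4&\le C\big(\|\curl\bv\|_4+\|\bv\|_V\big),\\
\|\bv\|_{H^2}&\le C\big(\|\curl\bv\|_{H^1}+\|\bv\|_V\big)\qquad\text{if }\Gamma\in C^{2,1}.
\end{aligned}
\end{equation}
Let $\kappa$ be the curvature of $\Gamma$, defined by $\partial_{\btau}\bn=\kappa\btau$. Then
\begin{equation}\label{curl}
2(D(\bv),D(\bphi))=(\curl\bv,\curl\bphi)-2\int_\Gamma\kappa\,\bv\cdot\bphi\,d\gamma,\qquad \bv,\bphi\in V.
\end{equation}
Indeed, the two volume terms differ by $2\int_\Omega\partial_iv_j\,\partial_j\phi_i\,d\bx$. For any smooth $\bv$, integration by parts turns this into $2\int_\Gamma(\bphi\cdot\btau)[\partial_{\btau}(\bv\cdot\bn)-\kappa\,\bv\cdot\btau]\,d\gamma$. It remains to approximate $\bv\in V$ by smooth fields in $H^1(\Omega)$.

Fix $p\in(2,\infty)$. As in \cite{CC}, the control space $\Hp$ is the reflexive space of pairs $(a,b)$ with
\[
a\in H^1(0,T;H^{-1/2}(\Gamma))\cap L_2(0,T;W_p^{1-1/p}(\Gamma)),\qquad \int_\Gamma a\,d\gamma=0,\qquad b\in L_2(\Gamma_T),
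\]
and the remaining data satisfy
\begin{equation}\label{data}
\alpha\in H^1(0,T;L_\infty(\Gamma))\subset L_\infty(\Gamma_T),\qquad \by_0\in L_2(\Omega),\qquad\dv\by_0=0.
\end{equation}
Since $W^1_p(\Omega)$ multiplies $H^1(\Omega)$ into itself, we have
\begin{equation}\label{mult}
\|m\,v\|_{H^{1/2}(\Gamma)}\le C\|m\|_{W_p^{1-1/p}(\Gamma)}\|v\|_{H^{1/2}(\Gamma)}.
\end{equation}
In particular, Lipschitz functions such as $\bn$ and $\btau$ are multipliers of $H^{\pm1/2}(\Gamma)$.

To a normal control $a$ we associate the field $\ba=\nabla h_a$, where $h_a$ is harmonic and $\partial_{\bn}h_a=a$. In the same way $\bff$ corresponds to $f$. The estimates for the Neumann problem \cite[Chapter I, \S1]{GR} are $\|\ba\|\le C\|a\|_{H^{-1/2}(\Gamma)}$ and $\|\ba\|_{H^1}\le C\|a\|_{H^{1/2}(\Gamma)}$. So $(a,b)\mapsto\ba$ is bounded from $\Hp$ to $H^1(0,T;L_2(\Omega))\cap L_2(0,T;H^1(\Omega))$. Hence it is bounded into $Y$ and, by \cite[Corollary 4]{Simon}, compact into $L_2(\Omega_T)$. Being a gradient, $\ba$ satisfies
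\begin{equation}\label{orth}
(\ba,\bphi)=0\qquad\text{for all }\bphi\in H.
\end{equation}

\section{Formulation of the problem and main results}\label{s3}

We use the weak formulation of \cite{CC}, in the energy class.

\begin{definition}\label{weak}
A weak solution of \eqref{NS} is a field $\by\in L_\infty(0,T;L_2(\Omega))\cap L_2(0,T;H^1(\Omega))$ with $\dv\by=0$ and $\by\cdot\bn=a$, such that
\begin{multline*}
\int_0^T\big[-(\by,\partial_t\bphi)+((\by\cdot\nabla)\by,\bphi)+2(D(\by),D(\bphi))\big]dt\\
=\int_{\Gamma_T}(b-\alpha\,\by\cdot\btau)(\bphi\cdot\btau)\,d\gamma\,dt+(\by_0,\bphi(0))
\end{multline*}
for every $\bphi\in H^1(0,T;V)$ with $\bphi(T)=0$.
\end{definition}

Theorem \ref{state} below shows that there is exactly one weak solution. Its initial value is $\mathbb{P}\by_0+\ba(0)$, which equals $\by_0$ under the compatibility condition $a(0)=\by_0\cdot\bn$. We shall not need that condition.

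Given $\by_d\in L_2(\Omega_T)$, constants $\lambda_1,\lambda_2\ge0$ and a convex set $\mathcal{A}\subset\Hp$, the problem $(\mathcal{P})$ is to minimize
\[
J(a,b,\by)=\frac12\int_{\Omega_T}|\by-\by_d|^2\,d\bx\,dt+\frac12\int_{\Gamma_T}(\lambda_1a^2+\lambda_2b^2)\,d\gamma\,dt
\]
over $(a,b)\in\mathcal{A}$, where $\by$ is the weak solution of \eqref{NS}.

\begin{theorem}\label{main1}
If the convex set $\mathcal{A}$ is nonempty, bounded and closed, then $(\mathcal{P})$ has a solution.
\end{theorem}

The optimality condition involves the boundary stress of the adjoint state, which we understand in the usual way. If the tensor $\TT=2D(\bp)-\pi I$ and its divergence are in $L_2(\Omega)$, then $\TT\bn\in H^{-1/2}(\Gamma)$ is defined by
\begin{equation}\label{trace}
\langle\TT\bn,\bv\rangle_\Gamma=(\TT,\nabla\bv)+(\dv\TT,\bv),\qquad\bv\in H^1(\Omega).
\end{equation}
We read $(2D(\bp)\bn)\cdot\btau$ as $\TT\bn\cdot\btau$, and $\pi-2(D(\bp)\bn)\cdot\bn$ as $-\TT\bn\cdot\bn$. Boundary integrals of these quantities are duality pairings. When $(\bp,\pi)\in H^2(\Omega)\times H^1(\Omega)$, they are ordinary traces and ordinary integrals.

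\begin{theorem}\label{main2}
Let $(a^*,b^*,\by^*)$ solve $(\mathcal{P})$, and let $a^*\in H^1(0,T;L_\infty(\Gamma))$.

{\rm(i)} The adjoint system
\begin{equation}\label{adj}
\left\{
\begin{array}{ll}
-\partial_t\bp^*-2D(\bp^*)\by^*+\nabla\pi^*=\Delta\bp^*+\by^*-\by_d,\quad\dv\bp^*=0&\text{in }\Omega_T,\\[1mm]
\bp^*\cdot\bn=0,\qquad[2D(\bp^*)\bn+(\alpha+a^*)\bp^*]\cdot\btau=0&\text{on }\Gamma_T,\\[1mm]
\bp^*(T)=0&\text{in }\Omega
\end{array}\right.
\end{equation}
has a unique solution with $\pi^*(t)$ of zero mean and
\begin{equation}\label{class}
\bp^*\in H^1(0,T;H)\cap L_\infty(0,T;V),\qquad\nabla\bp^*\in L_4(\Omega_T),\qquad\pi^*\in L_2(\Omega_T).
\end{equation}
In particular $\bp^*\in C([0,T];L_2(\Omega))$. For all $(f,g)\in\mathcal{A}$,
\begin{multline}\label{opt}
\int_{\Gamma_T}\Big\{(f-a^*)\big[\pi^*-2(D(\bp^*)\bn)\cdot\bn-\bp^*\cdot\by^*+\lambda_1a^*\big]\\
+(g-b^*)\big[\bp^*\cdot\btau+\lambda_2b^*\big]\Big\}\,d\gamma\,dt\ge0.
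\end{multline}

{\rm(ii)} Let $\Gamma\in C^{2,1}$. Then
\begin{equation}\label{H2}
\bp^*\in L_2(0,T;H^2(\Omega)),\qquad\pi^*\in L_2(0,T;H^1(\Omega))
\end{equation}
if and only if $\alpha\,\bp^*\cdot\btau\in L_2(0,T;H^{1/2}(\Gamma))$. This holds whenever $\alpha$ belongs to $L_2(0,T;W_p^{1-1/p}(\Gamma))$, for instance when $\alpha$ is constant.
\end{theorem}

\begin{proposition}\label{counter}
Under the hypotheses of Theorem \ref{main2}{\rm(i)}, it can happen that $\bp^*\notin L_2(0,T;H^2(\Omega))$. There is an example in which $\Omega$ is a disc and $\alpha$ is positive, continuous and independent of time. There is another in which $\alpha=1$ and $\Gamma\in C^2$.
\end{proposition}

\begin{remark}\label{corr}
Theorems \ref{main1} and \ref{main2} are Theorems 3.1 and 3.2 of \cite{CC}, with the following corrections.

(a) Closedness of $\mathcal{A}$ is not assumed there, but it is needed. If $\by_0=\by_d=0$, $\lambda_2>0$ and $\mathcal{A}=\{(0,s):0<s\le1\}$, the infimum is $0$ and is not attained.

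(b) In \cite[(3.3)]{CC} every term except the pressure has the sign opposite to that in \eqref{opt}. Our signs agree with the duality formula \cite[(9.1)]{CC}. The inequality is also stated there for all $(f,g)\in\Hp$. For $\mathcal{A}=\{(0,0)\}$ this would force $\bp^*\cdot\btau=0$, which Section \ref{s83} shows to be false.

(c) The regularity \eqref{H2} is asserted there for every $\Gamma\in C^2$ and every $\alpha$ as in \eqref{data}. Proposition \ref{counter} shows that each of them needs an additional assumption.
\end{remark}

\section{Linearized state equation}\label{s4}

We call a family $B(t;\cdot,\cdot)$ of bilinear forms on $V$ \emph{parabolic} if it has two properties. First, $\int_0^TB(t;\bz,\bphi)\,dt$ is a bounded bilinear form on $E\times E$, so that $B$ defines an operator from $E$ to $E'$. Second, for some $c>0$ and some nonnegative $h\in L_1(0,T)$,
\begin{equation}\label{gard}
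B(t;\bv,\bv)\ge c\|\bv\|_V^2-h(t)\|\bv\|^2,\qquad\bv\in V.
\end{equation}
Both properties survive transposition and time reversal. So the next result also applies to the backward problem for the transposed form.

\begin{proposition}\label{lin}
If $B$ is parabolic, then $\bz\mapsto(\partial_t\bz+B\bz,\bz(0))$ is an isomorphism from $W$ onto $E'\times H$. Moreover,
\begin{equation}\label{energy}
\|\bz\|_{C([0,T];H)}+\|\bz\|_E\le C\big(\|\bz(0)\|+\|\partial_t\bz+B\bz\|_{E'}\big),
\end{equation}
where $C$ depends only on $\Omega$, $c$ and $\|h\|_{L_1(0,T)}$.
\end{proposition}

\begin{proof}
Put $\bF=\partial_t\bz+B\bz$ and $m(t)=\exp(-2\int_0^th)$. Lemma \ref{W} and \eqref{gard} give
\[
\frac12\frac{d}{dt}\big(m\|\bz\|^2\big)+c\,m\|\bz\|_V^2\le\langle\bF,m\bz\rangle.
\]
Integrating over $(0,t)$, we find
\[
M^2:=\|\bz\|_{C([0,T];H)}^2+\|\bz\|_{L_2(0,T;V)}^2\le C\big(\|\bz(0)\|^2+\|\bF\|_{E'}\|\bz\|_E\big).
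\]
Since $\|\bz\|_E\le CM$ by \eqref{ineq}, this proves \eqref{energy}. The equation then bounds $\|\partial_t\bz\|_{E'}$ as well.

The resulting bound for $\|\bz\|_W$ is uniform for the forms $(1-s)(\cdot,\cdot)_V+sB$, $0\le s\le1$. By the method of continuity \cite[Theorem 5.2]{GT}, it suffices to prove surjectivity for $s=0$. In that case the range is closed, by the bound. It also contains the dense subspace $L_2(0,T;V')\times H$, because Lions' theorem \cite[Chapter IV]{Lions} gives, for such data and the constant form $(\cdot,\cdot)_V$, a solution in $L_2(0,T;V)\cap H^1(0,T;V')\subset W$.
\end{proof}

For $\beta\in L_\infty(\Gamma_T)$, $\by\in Y$, $\bv\in H^1(\Omega)$ and $\bphi\in V$, set
\begin{align*}
S_\beta(\bv,\bphi)&=2(D(\bv),D(\bphi))+\int_\Gamma\beta\,\bv\cdot\bphi\,d\gamma,\\
B_{\by}(\bv,\bphi)&=S_\alpha(\bv,\bphi)+\big((\by\cdot\nabla)\bv+(\bv\cdot\nabla)\by,\bphi\big).
\end{align*}
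These forms define bounded operators from $Y$ to $E'$, because
\begin{equation}\label{holder}
\|(\bv\cdot\nabla)\bw\|_{L_{4/3}(\Omega_T)}\le\|\bv\|_{L_4(\Omega_T)}\|\nabla\bw\|_{L_2(\Omega_T)}.
\end{equation}
By \eqref{ineq}, $S_\beta$ is parabolic with constant $h$. By \eqref{ineq} and Young's inequality, the convective part of $B_{\by}(\bv,\bv)$ is bounded in absolute value by
\[
\|\by\|_4\|\nabla\bv\|\,\|\bv\|_4+\|\nabla\by\|\,\|\bv\|_4^2\le\varepsilon\|\bv\|_V^2+C_\varepsilon\big(\|\by\|_4^4+\|\nabla\by\|^2\big)\|\bv\|^2.
\]
Thus $B_{\by}$ is parabolic, with $c$ independent of $\by$ and $\|h\|_{L_1(0,T)}\le C(1+\|\by\|_Y^4)$.

\section{State equation}\label{s5}

Define $N:Y\to E'$ and $\ell_b\in E'$ by
\[
N(\by)=S_\alpha\by+(\by\cdot\nabla)\by,\qquad\langle\ell_b,\bphi\rangle=\int_{\Gamma_T}b\,\bphi\cdot\btau\,d\gamma\,dt.
\]
By \eqref{holder}, $N$ is a continuous polynomial of degree two, and $N'(\by)=B_{\by}$. By \eqref{orth}, the lifting drops out of the term with $\partial_t\bphi$ in Definition \ref{weak}. So, by Lemma \ref{W}, $\by=\bu+\ba$ is a weak solution if and only if $\bu\in W$ and
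\begin{equation}\label{eq}
\partial_t\bu+N(\bu+\ba)=\ell_b,\qquad\bu(0)=\bu_0,
\end{equation}
with $\bu_0=\mathbb{P}\by_0$.

\begin{lemma}\label{closed}
Let $\bu_k\in W$ solve \eqref{eq} with data $(a_k,b_k,\bu_{0,k})$ that converge weakly in $\Hp\times H$ to $(a,b,\bu_0)$. Then a subsequence converges weakly in $W$ to a solution with the data $(a,b,\bu_0)$.
\end{lemma}

\begin{proof}
Any solution of \eqref{eq} satisfies
\[
\partial_t\bu+B\bu=\ell_b-N(\ba),\qquad\text{where }B(\bv,\bphi)=B_{\ba}(\bv,\bphi)+((\bu\cdot\nabla)\bv,\bphi).
\]
Since $((\bu\cdot\nabla)\bv,\bv)=0$, the form $B$ is parabolic with the same $c$ and $h$ as $B_{\ba}$. Hence \eqref{energy} bounds $\bu_k$ in $E$, and \eqref{eq} then bounds it in $W$.

Along a subsequence, $\bu_k\rightharpoonup\bu$ in $W$. The fields $\by_k=\bu_k+\ba_k$ converge to $\by=\bu+\ba$ weakly in $Y$ and strongly in $L_2(\Omega_T)$. So $(\by_k\cdot\nabla)\by_k$, which is bounded in $L_{4/3}(\Omega_T)$, converges weakly there to $(\by\cdot\nabla)\by$. All other terms of \eqref{eq} are linear and pass to the limit.
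\end{proof}

\begin{theorem}\label{state}
For every $(a,b,\bu_0)\in\Hp\times H$, the problem \eqref{eq} has a unique solution $\bu\in W$. The map $(a,b)\mapsto\by=\bu+\ba$ is of class $C^1$ from $\Hp$ to $Y$. Its derivative in the direction $(f,g)$ is $\bz=\tilde\bz+\bff$, where $\tilde\bz\in W$ solves
\begin{equation}\label{der}
\partial_t\tilde\bz+B_{\by}(\tilde\bz+\bff)=\ell_g,\qquad\tilde\bz(0)=0.
\end{equation}
\end{theorem}

\begin{proof}
Since $N$ is quadratic, $N(\by_1)-N(\by_2)=B_{(\by_1+\by_2)/2}(\by_1-\by_2)$. Uniqueness therefore follows from Proposition \ref{lin}.

The problem \eqref{eq} asks for a zero of a continuous polynomial map from $W\times\Hp\times H$ to $E'\times H$. Its derivative with respect to $\bu$ is an isomorphism at every point, by Proposition \ref{lin}. By the implicit function theorem, the set of data for which \eqref{eq} is solvable is open, and on it the solution is a $C^1$ function of the data. This set is closed by Lemma \ref{closed}, and it contains $0$. So it is all of $\Hp\times H$. Differentiating \eqref{eq} gives \eqref{der}.
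\end{proof}

\section{Adjoint equation}\label{s6}

Let $\by$ be the state for the controls $(a,b)$, and let $\bU\in L_2(\Omega_T)$. By Proposition \ref{lin} there is a unique $\bp\in W$ such that, for almost every $t$,
\begin{equation}\label{p}
-\langle\partial_t\bp,\bphi\rangle+B_{\by}(\bphi,\bp)=(\bU,\bphi)\quad\text{for all }\bphi\in V,\qquad\bp(T)=0.
\end{equation}
Put $\beta=\alpha+a$. For divergence free $\bv\in H^1(\Omega)$, integration by parts in the two convective terms gives
\begin{equation}\label{green}
B_{\by}(\bv,\bp)=S_\beta(\bp,\bv)-(2D(\bp)\by,\bv)+\int_\Gamma(\bv\cdot\bn)(\bp\cdot\by)\,d\gamma.
\end{equation}
The last term vanishes for $\bv\in V$. Thus \eqref{p} says that
\begin{equation}\label{p2}
-\partial_t\bp+S_\beta\bp=\bU+2D(\bp)\by,\qquad\bp(T)=0,
\end{equation}
which is the weak form of the adjoint system. We now study its regularity, beginning with the steady problem.

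\begin{lemma}\label{steady}
Let $\beta\in L_\infty(\Gamma)$ and $\bG\in L_2(\Omega)$. Suppose that $\bq\in V$ satisfies $S_\beta(\bq,\bphi)=(\bG,\bphi)$ for all $\bphi\in V$. Then
\begin{equation}\label{L4}
\|\nabla\bq\|_4^2\le C\|\bq\|_V\big(\|\bG\|+\|\bq\|_V\big),
\end{equation}
where $C$ depends only on $\Omega$ and a bound for $|\beta|$. If $\Gamma\in C^{2,1}$ and $\beta\,\bq\cdot\btau\in H^{1/2}(\Gamma)$, then
\begin{equation}\label{H2s}
\|\bq\|_{H^2}\le C\big(\|\bG\|+\|\bq\|_V+\|\beta\,\bq\cdot\btau\|_{H^{1/2}(\Gamma)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=\curl\bq$ and $\mu=(2\kappa-\beta)\,\bq\cdot\btau$. For $\chi\in H^2(\Omega)\cap H_0^1(\Omega)$, the field $\bphi=\nabla^\perp\chi$ lies in $V$, and $\bphi\cdot\btau=\partial_{\bn}\chi$. By \eqref{curl},
\[
(\omega,\Delta\chi)=(\bG,\nabla^\perp\chi)+\int_\Gamma\mu\,\partial_{\bn}\chi\,d\gamma.
\]
Define $\theta\in H_0^1(\Omega)$ by $-(\nabla\theta,\nabla\chi)=(\bG,\nabla^\perp\chi)$ for all $\chi\in H_0^1(\Omega)$. Then $\|\nabla\theta\|\le\|\bG\|$, and $\eta=\omega-\theta$ satisfies
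\begin{equation}\label{eta}
(\eta,\Delta\chi)=\int_\Gamma\mu\,\partial_{\bn}\chi\,d\gamma,\qquad\chi\in H^2(\Omega)\cap H_0^1(\Omega).
\end{equation}
Functions in $W^1_{4/3}(\Omega)$ have traces in $L_2(\Gamma)$. So, by Lemma \ref{ell}(a), the right side is at most $C\|\mu\|_{L_2(\Gamma)}\|\Delta\chi\|_{4/3}$. As $\Delta\chi$ ranges over $L_2(\Omega)$, we obtain $\|\eta\|_4\le C\|\bq\|_V$, and hence also $\|\theta\|\le C\|\bq\|_V$. Therefore
\[
\|\omega\|_4^2\le C\|\theta\|\,\|\nabla\theta\|+2\|\eta\|_4^2\le C\|\bq\|_V\big(\|\bG\|+\|\bq\|_V\big),
\]
and \eqref{divcurl} gives \eqref{L4}.

Under the additional hypotheses $\kappa$ is Lipschitz, so $\mu\in H^{1/2}(\Gamma)$. The harmonic extension of $\mu$ in $H^1(\Omega)$ also satisfies \eqref{eta}, so it equals $\eta$. Thus $\|\omega\|_{H^1}\le C(\|\bG\|+\|\mu\|_{H^{1/2}(\Gamma)})$, and \eqref{divcurl} gives \eqref{H2s}.
\end{proof}

For $\beta\in L_\infty(\Gamma_T)$ and $\bF\in L_{4/3}(\Omega_T)$, let $R\bF\in W$ be the solution of $-\partial_t\bq+S_\beta\bq=\bF$, $\bq(T)=0$. By \eqref{energy},
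\begin{equation}\label{R1}
\|\nabla R\bF\|_{L_2(\Omega_T)}\le C\|\bF\|_{L_{4/3}(\Omega_T)}.
\end{equation}

\begin{lemma}\label{unsteady}
If $\beta\in H^1(0,T;L_\infty(\Gamma))$ and $\bF\in L_2(\Omega_T)$, then $\bq=R\bF$ satisfies
\begin{equation}\label{R2}
\|\partial_t\bq\|_{L_2(\Omega_T)}+\|\bq\|_{L_\infty(0,T;V)}+\|\nabla\bq\|_{L_4(\Omega_T)}\le C\|\bF\|_{L_2(\Omega_T)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bq_k$ be the Galerkin approximations in any basis of $V$. The proof of \eqref{energy} bounds them in $C([0,T];H)\cap L_2(0,T;V)$ by $C\|\bF\|_{L_2(\Omega_T)}$. Testing with $-\partial_t\bq_k$ and using the symmetry of $S_\beta$, we get
\[
\int_t^T\|\partial_t\bq_k\|^2+\frac12S_\beta(\bq_k,\bq_k)(t)=-\int_t^T(\bF,\partial_t\bq_k)-\frac12\int_t^T\!\!\int_\Gamma\partial_t\beta\,|\bq_k|^2.
\]
By \eqref{ineq}, the last term is at most
\[
C\|\partial_t\beta\|_{L_2(0,T;L_\infty(\Gamma))}\|\bq_k\|_{C([0,T];H)}\|\bq_k\|_{L_2(0,T;V)}\le C\|\bF\|_{L_2(\Omega_T)}^2.
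\]
Together with \eqref{gard} for $S_\beta$, this bounds the first two terms of \eqref{R2} for $\bq_k$. Every weak limit of the $\bq_k$ equals $\bq$ by uniqueness, so the same bounds hold for $\bq$. For the third term, apply \eqref{L4} at almost every time with $\bG=\bF+\partial_t\bq$, square, and integrate in $t$.
\end{proof}

\begin{proposition}\label{reg}
Let $a\in H^1(0,T;L_\infty(\Gamma))$, and let $\bp$ solve \eqref{p}. Then there is $\pi$ such that $(\bp,\pi)$ has the regularity \eqref{class}, and $\TT=2D(\bp)-\pi I$ satisfies
\begin{equation}\label{strong}
-\dv\TT=\bG:=\partial_t\bp+2D(\bp)\by+\bU\in L_2(\Omega_T),\qquad\TT\bn\cdot\btau=-\beta\,\bp\cdot\btau.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{p2}, $\bp=R\bF$ with $\bF=\bU+2D(\bp)\by\in L_{4/3}(\Omega_T)$. Write $\by=\by_1+\by_2$, where $\by_1$ is bounded and $\by_2$ is small in $L_4(\Omega_T)$. Consider the operator
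\[
K\bF'=2D(R\bF')\,\by_2.
\]
By \eqref{R1}, \eqref{R2} and H\"older's inequality, its norm is at most $C\|\by_2\|_{L_4(\Omega_T)}$ both on $L_{4/3}(\Omega_T)$ and on $L_2(\Omega_T)$. Choose $\by_2$ so that this number is less than $1$. Since
\[
(I-K)\bF=\bU+2D(\bp)\by_1\in L_2(\Omega_T),
\]
the Neumann series for $(I-K)^{-1}$ shows that $\bF\in L_2(\Omega_T)$. Lemma \ref{unsteady} now gives the regularity of $\bp$ and $\bG$.

For almost every $t$ we have $S_\beta(\bp,\bphi)=(\bG,\bphi)$ for all $\bphi\in V$. Lemma \ref{ell}(b) provides $\pi\in L_2(\Omega_T)$ with $-\Delta\bp+\nabla\pi=\bG$, that is, $-\dv\TT=\bG$. Then \eqref{trace} gives $\langle\TT\bn,\bphi\rangle_\Gamma=-\int_\Gamma\beta\,\bp\cdot\bphi\,d\gamma$ for all $\bphi\in V$. By Lemma \ref{ell}(c), this is the boundary condition in \eqref{strong}.
\end{proof}

\section{Duality property}\label{s7}

\begin{proposition}\label{dual}
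Let $\bz$ be the derivative of the state in the direction $(f,g)\in\Hp$, and let $(\bp,\pi)$ be as in Proposition \ref{reg}. Then
\begin{equation}\label{d}
\int_{\Omega_T}\bU\cdot\bz\,d\bx\,dt=\int_{\Gamma_T}\Big\{g\,\bp\cdot\btau+f\big[\pi-2(D(\bp)\bn)\cdot\bn-\bp\cdot\by\big]\Big\}\,d\gamma\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Test \eqref{der} with $\bp$ and \eqref{p} with $\tilde\bz$. Since $\tilde\bz(0)=\bp(T)=0$, Lemma \ref{W} gives
\begin{equation}\label{d0}
\int_0^T(\bU,\bz)\,dt=\int_{\Gamma_T}g\,\bp\cdot\btau\,d\gamma\,dt+\int_0^T\big[(\bU,\bff)-B_{\by}(\bff,\bp)\big]dt.
\end{equation}
We have $(\partial_t\bp,\bff)=0$ by \eqref{orth}. Using \eqref{green}, and then \eqref{trace} and \eqref{strong}, we find
\begin{align*}
(\bU,\bff)-B_{\by}(\bff,\bp)&=(\bG,\bff)-S_\beta(\bp,\bff)-\int_\Gamma f\,\bp\cdot\by\,d\gamma\\
&=-\langle\TT\bn,\bff\rangle_\Gamma-\int_\Gamma(\beta\,\bp\cdot\bff+f\,\bp\cdot\by)\,d\gamma\\
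&=-\langle\TT\bn\cdot\bn,f\rangle_\Gamma-\int_\Gamma f\,\bp\cdot\by\,d\gamma.
\end{align*}
Substituting this in \eqref{d0} proves \eqref{d}.
\end{proof}

\section{Proof of the main results}\label{s8}

Write $j(a,b)=J(a,b,\by)$, where $\by$ is the state for $(a,b)$.

\subsection{Proof of Theorem \ref{main1}}
The set $\mathcal{A}$ is weakly sequentially compact, so some minimizing sequence converges weakly to a pair $(a^*,b^*)\in\mathcal{A}$. By Lemma \ref{closed}, a subsequence of the states converges in $L_2(\Omega_T)$ to the state for $(a^*,b^*)$. Since $J$ is weakly lower semicontinuous, $(a^*,b^*)$ is optimal.\qed

\subsection{Proof of Theorem \ref{main2}}\label{s82}
(i) Take $(a,b)=(a^*,b^*)$ and $\bU=\by^*-\by_d$ in Section \ref{s6}. Proposition \ref{reg} gives a solution $(\bp^*,\pi^*)$ of \eqref{adj} in the class \eqref{class}. Any solution in this class, or in $C([0,T];L_2(\Omega))$ with the regularity \eqref{H2}, satisfies \eqref{p2} by Green's formula. Its velocity therefore lies in $W$ and equals $\bp^*$. The equation then determines $\nabla\pi^*$.

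By Theorem \ref{state}, $j$ is of class $C^1$. Let $(f,g)\in\mathcal{A}$, and let $\bz$ be the derivative of the state in the direction $(f-a^*,g-b^*)$. Since $\mathcal{A}$ is convex, the derivative of $j$ in this direction is nonnegative:
\begin{equation}\label{var}
\int_{\Omega_T}\bU\cdot\bz\,d\bx\,dt+\int_{\Gamma_T}\big[\lambda_1a^*(f-a^*)+\lambda_2b^*(g-b^*)\big]d\gamma\,dt\ge0.
\end{equation}
By \eqref{d}, this is \eqref{opt}.

(ii) Since $\bp^*\in L_\infty(0,T;V)$, the inequality \eqref{mult} shows that $a^*\bp^*\cdot\btau$ belongs to $L_2(0,T;H^{1/2}(\Gamma))$. The same holds for $\alpha\,\bp^*\cdot\btau$ if $\alpha\in L_2(0,T;W_p^{1-1/p}(\Gamma))$.

If $\alpha\,\bp^*\cdot\btau\in L_2(0,T;H^{1/2}(\Gamma))$, then \eqref{H2s} gives $\bp^*\in L_2(0,T;H^2(\Omega))$. Hence $\nabla\pi^*=\bG+\Delta\bp^*\in L_2(\Omega_T)$, which proves \eqref{H2}.

Conversely, suppose that $\bp^*\in L_2(0,T;H^2(\Omega))$. For this part $\Gamma\in C^2$ is enough. As before $\nabla\pi^*\in L_2(\Omega_T)$, so the stress has an ordinary trace. The slip condition and the tangential derivative of $\bp^*\cdot\bn=0$ give
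\[
(\alpha+a^*)\,\bp^*\cdot\btau=-(2D(\bp^*)\bn)\cdot\btau,\qquad\kappa\,\bp^*\cdot\btau=-\big((\btau\cdot\nabla)\bp^*\big)\cdot\bn.
\]
By the trace theorem,
\begin{equation}\label{nec}
\alpha\,\bp^*\cdot\btau,\ \ \kappa\,\bp^*\cdot\btau\ \in\ L_2(0,T;H^{1/2}(\Gamma)).
\end{equation}
This completes the proof.\qed

\begin{remark}
The relations \eqref{d0} and \eqref{var} do not use Proposition \ref{reg}. Together they give a first order condition for every optimal control and every $\alpha\in L_\infty(\Gamma_T)$, without the extra hypothesis on $a^*$.
\end{remark}

\subsection{Proof of Proposition \ref{counter}}\label{s83}
Let $\alpha$ be independent of time, $\by_0=0$ and $\mathcal{A}=\{(0,0)\}$. Then $\by^*=0$, whatever the target is. Choose $k$ so that $S_\alpha+k(\cdot,\cdot)$ is coercive on $V$. As $\bG_0$ ranges over $H$, the solutions $\bw\in V$ of $S_\alpha\bw+k\bw=\bG_0$ are dense in $V$. Indeed, a field orthogonal to all of them for this form is orthogonal to $H$. Hence one of them has $\bw\cdot\btau\not\equiv0$ on $\Gamma$. For the target
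\[
\by_d=-\bw-(T-t)(\bG_0-k\bw)\in L_2(\Omega_T),
\]
the adjoint state is $\bp^*=(T-t)\bw$. In particular $\bp^*\cdot\btau\not\equiv0$.

Suppose that $\bw\in H^2(\Omega)$. Then $\bw\cdot\btau\in H^1(\Gamma)$ is continuous, and on some arc it stays away from zero. On that arc its reciprocal lies in $H^1$, and so is a multiplier of $H^{1/2}$. By \eqref{nec}, both $\alpha$ and $\kappa$ are of class $H^{1/2}$ on the arc. It thus suffices to make one of them fail to be $H^{1/2}$ on every arc.

Consider the Weierstrass function
\[
\rho(\vartheta)=\sum_{i\ge1}2^{-i/2}\cos(2^i\vartheta).
\]
It is continuous and $|\rho|<3$. Its Fourier coefficients show that it is not in $H^{1/2}$ of the circle. For each $i$, the difference $\rho(\vartheta+2^{1-i}\pi)-\rho(\vartheta)$ is a trigonometric polynomial. So $H^{1/2}$ regularity on one arc would spread to the whole circle, and $\rho$ is $H^{1/2}$ on no arc.

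For the first example, take the unit disc and $\alpha=3+\rho$. For the second, take $\alpha=1$ and the $C^2$ curve given in polar coordinates by
\[
r(\vartheta)=1-\sum_{i\ge1}2^{-5i/2}\cos(2^i\vartheta)>0.
\]
Here $r''=\rho$, so $\kappa=(r^2+2r'^2-r\rho)(r^2+r'^2)^{-3/2}$. Since $r$ and $r'$ are of class $C^1$, the curvature is $H^{1/2}$ on no arc.\qed

\end{document}
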